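\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quadratic twists of rank four of the Fermat cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Fermat cubic $x^3+y^3=z^3$ has Mordell--Weil rank at least~$4$ over infinitely many real and infinitely many imaginary quadratic fields. The fields and the points are explicit; they are parameterized by rational points on the curve $x^3+y^3=20z^3$. Any given finite set of primes can be required to split. For infinitely many of the imaginary fields the root number is~$-1$, so that the rank is at least~$5$ if the Tate--Shafarevich group is finite.
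\end{abstract}

\maketitle

\section{Introduction}

It is not known, for any elliptic curve over~$\Q$, which ranks occur infinitely often among its quadratic twists. Lower bounds come from explicit constructions. Mestre~\cite{Me92} showed that a curve with $j\neq 0,1728$ has infinitely many twists of rank at least~$2$, and Stewart and Top~\cite{ST} made this quantitative. Rank~$3$ was reached for several special families of curves, see~\cite{RS01}. The largest value in the literature, as far as we know, is~$4$. It was announced by Mestre~\cite{Me98} for curves with torsion group $\Z/2\Z\times\Z/8\Z$ and proved by Rubin and Silverberg~\cite{RS07} for other families. Assuming the parity conjecture, they also obtain rank~$5$.

These constructions of rank~$4$ depend on rational points of order~$2$. They therefore leave open the case of the Fermat cubic
\[ F\colon x^3+y^3=z^3, \]
whose isogeny class contains no curve with such a point. Since $F(\Q)$ is finite, the question here is how many independent solutions Fermat's equation of exponent~$3$ can have in a quadratic field. Mestre's theorem, applied to the isogenous curve with $j=-2^{15}\cdot 3\cdot 5^3$, gives infinitely many fields with two. We are not aware of a better unconditional bound in the literature. We prove the following.

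\begin{Theorem}\label{T:main}
Let $S$ be a finite set of primes. There are infinitely many real and infinitely many imaginary quadratic fields~$K$ such that every prime in~$S$ splits in~$K$ and
\[ \rank F(K)\ge 4 . \]
\end{Theorem}

We also obtain infinitely many twists whose Selmer corank is at least~$5$, see Corollary~\ref{C:five}. We do not prove unconditionally that their rank is at least~$5$.

The general strategy, which is to construct a twist over the function field of an elliptic curve of positive rank and then to specialize, is that of Mestre and of Rubin and Silverberg. The results needed for it are recalled in Section~\ref{S:tools}. In place of points of order~$2$ we use the automorphism of order~$3$. In Section~\ref{S:genus2} we write down a curve of genus~$2$ with two maps to a curve isogenous to~$F$. It belongs to the family $w^2=s^6+as^3+1$, whose Jacobians are classically known to split. The right hand side is a quadratic polynomial in~$s^3$, so it takes each value for two values of~$s^3$. A symmetry of this kind was used by Craig~\cite{Cr} to construct class groups of large $3$-rank. In Section~\ref{S:four} it doubles the number of points, and complex multiplication shows that the four points are independent. Theorem~\ref{T:main} is proved in Section~\ref{S:special}, and root numbers are discussed in Section~\ref{S:root}. The last section contains an example.

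\section{Twists and specialization}\label{S:tools}

We work with the curve
\[ E\colon y^2=x^3+16 . \]
It is isomorphic to $y^2+y=x^3$, has conductor~$27$ and root number~$+1$, and is $3$-isogenous over~$\Q$ to $y^2=x^3-432$, which is a Weierstrass model of~$F$. For a nonzero element $d$ of a field of characteristic zero we write
\[ E_d\colon dy^2=x^3+16 . \]
If $d\in\Q^\times$ is not a square, then
\begin{equation}\label{E:rank}
 \rank F\bigl(\Q(\sqrt d)\bigr)=\rank E(\Q)+\rank E_d(\Q)=\rank E_d(\Q).
\end{equation}

We use two finiteness theorems. The first is due to Silverman, see \cite[Theorem~C]{Si83} or \cite[Theorem~III.11.4]{Si94}.

\begin{Theorem}\label{T:Silverman}
Let $B$ be a smooth projective geometrically irreducible curve over~$\Q$. Let $\mathcal E$ be an elliptic curve over~$\Q(B)$ that is not isomorphic over~$\bar\Q(B)$ to a constant curve. Then the specialization homomorphism $\mathcal E(\Q(B))\to\mathcal E_b(\Q)$ is defined and injective for all but finitely many $b\in B(\Q)$.
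\end{Theorem}

The second is due to Faltings~\cite{Fa}. It will ensure that the specializations do not fall into finitely many isomorphism classes.

\begin{Theorem}\label{T:Faltings}
A curve of genus at least~$2$ over~$\Q$ has only finitely many rational points.
\end{Theorem}

\section{A curve of genus two}\label{S:genus2}

Set
\[ D(s)=4s^6+10s^3+4=2(2s^3+1)(s^3+2). \]
This polynomial has six distinct roots, none of them rational. In particular, $dw^2=D(s)$ is a curve of genus~$2$ for every $d\in\Q^\times$.

\begin{Lemma}\label{L:points}
The twist $E_{D(s)}$ has the following two points over~$\Q(s)$:
\[
 P(s)=\left(\frac{-6s^2}{s^3+2},\ \frac{2(s^3-4)}{(s^3+2)^2}\right),
 \qquad
 P'(s)=\left(\frac{-6s}{2s^3+1},\ \frac{2(4s^3-1)}{(2s^3+1)^2}\right).
\]
\end{Lemma}

\begin{proof}
Write $u=s^3$. We have the identities
\begin{align*}
 2(u+2)^3-27u^2 &= 2u^3-15u^2+24u+16=(2u+1)(u-4)^2,\\
 2(2u+1)^3-27u &= 16u^3+24u^2-15u+2=(u+2)(4u-1)^2 .
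\end{align*}
The first one gives
\[
 \left(\frac{-6s^2}{u+2}\right)^3+16
 =\frac{8(2u+1)(u-4)^2}{(u+2)^3}
 =D(s)\left(\frac{2(u-4)}{(u+2)^2}\right)^2,
\]
and the second one gives
\[
 \left(\frac{-6s}{2u+1}\right)^3+16
 =\frac{8(u+2)(4u-1)^2}{(2u+1)^3}
 =D(s)\left(\frac{2(4u-1)}{(2u+1)^2}\right)^2. \qedhere
\]
\end{proof}

\section{Four independent points over a curve of genus one}\label{S:four}

We now look for pairs $(s,t)$ that lead to the same twist. There is the factorization
\[ D(s)-D(t)=2(s^3-t^3)(2s^3+2t^3+5). \]
Let $B$ be the smooth projective plane cubic with affine equation
\[ B\colon 2s^3+2t^3+5=0 . \]
Then $D(s)$ and $D(t)$ define the same function on~$B$, which we denote by~$D$. By Lemma~\ref{L:points}, the curve $E_D$ has the four points
\[ P_1=P(s),\qquad P_2=P'(s),\qquad P_3=P(t),\qquad P_4=P'(t) \]
over~$\Q(B)$.

\begin{Lemma}\label{L:nonconst}
The function $D$ is not a square in~$\bar\Q(B)$, and $E_D$ is not isomorphic over~$\bar\Q(B)$ to a constant curve.
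\end{Lemma}

\begin{proof}
Consider a point $(s_0,t_0)$ of~$B$ with $s_0^3=-2$. Then $t_0^3=-1/2\neq0$, so $s-s_0$ is a uniformizer there, and $D$ has a simple zero. This proves the first claim. The Weierstrass model $y^2=x^3+16D^3$ of~$E_D$ has a discriminant of valuation~$6$ at this point. Since $6$ is not divisible by~$12$, the curve $E_D$ has bad reduction there and is not constant.
\end{proof}

\begin{Proposition}\label{P:indep}
The points $P_1,P_2,P_3,P_4$ are independent in $E_D(\Q(B))$.
\end{Proposition}

\begin{proof}
Let $L=\bar\Q(B)(w)$ with $w^2=D$. The map $(x,y)\mapsto(x,wy)$ is an isomorphism from $E_D$ to~$E$ over~$L$. Let $R_i\in E(L)$ be the image of~$P_i$. All torsion points of~$E$ are defined over~$\bar\Q$, and the $x$-coordinate of~$R_i$ is not constant. So each $R_i$ is nonzero in $V=E(L)\otimes_\Z\Q$.

Let $\omega$ be a primitive cube root of unity. The automorphism $[\omega]\colon(x,y)\mapsto(\omega x,y)$ of~$E$ makes $V$ a vector space over~$\Q(\omega)$. The equation of~$B$ and the function~$D$ involve only $s^3$ and~$t^3$. Hence $L$ has the two automorphisms
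\[
 \alpha\colon(s,t,w)\longmapsto(\omega s,t,w),\qquad
 \beta\colon(s,t,w)\longmapsto(s,\omega t,w)
\]
over~$\bar\Q$. They act on~$E(L)$ by group automorphisms that commute with~$[\omega]$, so they act $\Q(\omega)$-linearly on~$V$.

The formulas of Lemma~\ref{L:points} show that $\alpha$ and~$\beta$ fix the $y$-coordinate of each~$R_i$ and multiply its $x$-coordinate by a power of~$\omega$. So the $R_i$ are common eigenvectors, with the following eigenvalues.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|cccc|}\hline
        & R_1 & R_2 & R_3 & R_4\\\hline
 \alpha & \omega^2 & \omega & 1 & 1\\
 \beta  & 1 & 1 & \omega^2 & \omega\\\hline
\end{array}
\]
The four columns are distinct. Therefore the $R_i$ are linearly independent over~$\Q(\omega)$, and in particular over~$\Z$.
\end{proof}

\section{Specializing at rational points}\label{S:special}

We make $B$ an elliptic curve by taking its rational point at infinity $O=(1:-1:0)$ as the origin.

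\begin{Lemma}\label{L:base}
The group $B(\Q)$ is infinite, and $B(\R)$ is connected.
\end{Lemma}

\begin{proof}
Put
\[ \xi=\frac{-30}{s+t},\qquad \eta=\frac{90(s-t)}{s+t}. \]
On $B$ we have
\[
 \eta^2+2700=\frac{10800\,(s^3+t^3)}{(s+t)^3}=\frac{-27000}{(s+t)^3}=\xi^3 .
\]
This projective change of coordinates identifies $B$ with $\eta^2=\xi^3-2700$. The cubic on the right has only one real root, so $B(\R)$ is connected.

Since $1^3+19^3=20\cdot7^3$, the point
\[ b_0=\Bigl(-\frac1{14},-\frac{19}{14}\Bigr) \]
lies on~$B$. It corresponds to $(\xi,\eta)=(21,-81)$. The $\xi$-coordinate of~$2b_0$ is $(49/6)^2-42$, which is not an integer. By the Nagell--Lutz theorem, $b_0$ has infinite order.
\end{proof}

\begin{Lemma}\label{L:local}
Let $S$ be a finite set of primes and let $\varepsilon=\pm1$. There are infinitely many $b\in B(\Q)\setminus\{O\}$ such that $D(b)$ has sign~$\varepsilon$ and is a square in~$\Q_p^\times$ for every $p\in S$.
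\end{Lemma}

\begin{proof}
The function $s$ has a pole at~$O$, and
\[ D=(2s^3)^2\bigl(1+\tfrac52s^{-3}+s^{-6}\bigr). \]
So $D(b)$ is a square in~$\Q_p^\times$ for all $b\neq O$ that are $p$-adically close enough to~$O$. The group $B(\Q_p)$ is profinite, so it has an open subgroup~$U_p$ of finite index all of whose nonzero points have this property. Let $\Gamma$ be the group of points of~$B(\Q)$ that lie in~$U_p$ for every $p\in S$. It has finite index in~$B(\Q)$. By Lemma~\ref{L:base}, it is an infinite subgroup of the circle group~$B(\R)$, hence dense in it.

Every real number occurs as the $s$-coordinate of a point of~$B(\R)$. We have $D>0$ when $s>0$, and $D<0$ when $-2<s^3<-1/2$. Each of these conditions defines a nonempty open subset of~$B(\R)$, which contains infinitely many points of~$\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix a sign~$\varepsilon$, and let $\Sigma\subset B(\Q)$ be the infinite set given by Lemma~\ref{L:local}. By Lemma~\ref{L:nonconst}, Theorem~\ref{T:Silverman} applies to~$E_D$. Together with Proposition~\ref{P:indep}, it shows that
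\[ \rank E_{D(b)}(\Q)\ge4 \]
for all but finitely many $b\in\Sigma$.

Let $d\in\Q^\times$. If $b=(s,t)\in\Sigma$ satisfies $D(b)\in d\,\Q^{\times2}$, then $s$ is the abscissa of a rational point on the curve $dw^2=D(s)$ of genus~$2$. By Theorem~\ref{T:Faltings} there are only finitely many such~$s$, and $s$ determines~$t$. So the numbers $D(b)$ with $b\in\Sigma$ represent infinitely many classes modulo squares.

After discarding finitely many points of~$\Sigma$, we therefore obtain infinitely many quadratic fields $K=\Q\bigl(\sqrt{D(b)}\bigr)$. They are real or imaginary according to~$\varepsilon$, and every $p\in S$ splits in them. By~\eqref{E:rank}, they satisfy $\rank F(K)\ge4$.
\end{proof}

\begin{Remark}
Ranks are invariant under isogeny, and a twist of a twist is again a twist. So every elliptic curve over~$\Q$ that is isogenous to a quadratic twist of~$F$ has infinitely many quadratic twists of rank at least~$4$. This includes the curves $y^2=x^3+2k^3$ with $k\in\Q^\times$, and all curves over~$\Q$ with complex multiplication by the order of discriminant~$-27$.
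\end{Remark}

\section{Root numbers}\label{S:root}

We use two further facts about an elliptic curve $A$ over~$\Q$ with conductor~$N$ and root number~$w(A)$.
\begin{enumerate}
\item If $\chi$ is a quadratic character of conductor prime to~$N$, then the twist of~$A$ by~$\chi$ has root number $\chi(-N)\,w(A)$. This is the classical formula for the sign of a twisted newform.
\item For every prime~$\ell$, the corank $r_\ell(A)$ of the $\ell^\infty$-Selmer group satisfies $(-1)^{r_\ell(A)}=w(A)$, see \cite[Theorem~1.4]{DD}.
\end{enumerate}
Recall that $r_\ell(A)\ge\rank A(\Q)$, with equality if the $\ell$-primary part of the Tate--Shafarevich group is finite.

\begin{Corollary}\label{C:five}
There are infinitely many squarefree integers $d<0$ such that $\rank E_d(\Q)\ge4$ and $w(E_d)=-1$. For these $d$ we have $r_\ell(E_d)\ge5$ for every prime~$\ell$. If the Tate--Shafarevich group of~$E_d$ has finite $\ell$-primary part for some~$\ell$, then $\rank E_d(\Q)\ge5$.
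\end{Corollary}

\begin{proof}
Take the imaginary fields $K=\Q(\sqrt d)$ of Theorem~\ref{T:main} with $S=\{3\}$. The character $\chi$ of~$K$ satisfies $\chi(3)=1$ and $\chi(-1)=-1$, so $w(E_d)=\chi(-27)=-1$. Hence $r_\ell(E_d)$ is odd, and it is at least~$4$.
\end{proof}

\section{An example}

At the point $b_0$ from the proof of Lemma~\ref{L:base} we find
\[
 D(b_0)=\Bigl(\frac{3}{1372}\Bigr)^2d
 \qquad\text{with}\qquad d=835853=31\cdot59\cdot457 .
\]
Up to sign, the points $P_i$ specialize to the following points on~$E_d$:
\begin{align*}
 Q_1&=\Bigl(-\frac{28}{1829},\ \frac{14636}{1829^2}\Bigr), &
 Q_2&=\Bigl(\frac{196}{457},\ \frac{916}{457^2}\Bigr),\\
 Q_3&=\Bigl(\frac{10108}{457},\ \frac{23780}{457^2}\Bigr), &
 Q_4&=\Bigl(-\frac{3724}{1829},\ \frac{10060}{1829^2}\Bigr).
\end{align*}
Theorem~\ref{T:Silverman} says nothing about an individual point of~$B$, so we check independence directly.

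Let $p\nmid 6d$ be a prime and let $r$ be a root of $x^3+16$ modulo~$p$. Reduction modulo~$p$, followed by the usual $2$-descent map, gives a homomorphism $E_d(\Q)\to\F_p^\times/\F_p^{\times2}$. It sends $(x,y)$ to the class of $d(x-r)$ whenever this number is a $p$-adic unit. The table lists the residues of $d(x-r)$, with the non-squares in bold.
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{|cc|cccc|}\hline
 p & r & Q_1 & Q_2 & Q_3 & Q_4\\\hline
 11 & 8  & \mathbf{7} & 4 & \mathbf{7} & \mathbf{7}\\
 43 & 3  & 4 & \mathbf{22} & \mathbf{12} & 15\\
 23 & 14 & 13 & 4 & \mathbf{15} & \mathbf{15}\\
 17 & 1  & 8 & 8 & 1 & \mathbf{5}\\\hline
\end{array}
\]
The corresponding matrix over~$\F_2$ is triangular with ones on the diagonal. So the $Q_i$ are independent in $E_d(\Q)/2E_d(\Q)$. Since $E_d(\Q)$ has no point of order~$2$, they are independent in~$E_d(\Q)$. This proves the following.

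\begin{Proposition}
The Fermat cubic has rank at least~$4$ over $\Q(\sqrt{835853})$.
\end{Proposition}

\end{document}
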